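# A short proof that graph MBO is a semi-discrete scheme for Allen–Cahn flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budd and van Gennip showed that the graph Merriman–Bence–Osher (MBO) scheme is a special case of a semi-discrete scheme, and that this scheme converges to the double-obstacle Allen–Cahn flow. We give short, self-contained proofs of both statements. The key observation is that the positive and negative parts of each discrete velocity are monotone in time, up to a linear term. Helly's selection principle then lets us pass to the limit at each fixed time, without weak convergence or averaging. The conclusion is also stronger: the obstacle multipliers themselves converge, with no subsequence, at all but countably many times.

## 1. Setting and statements

Let $V$ be the vertex set of a finite connected graph with symmetric weights $\omega_{ij}\ge0$ and degrees $d_i=\sum_j\omega_{ij}>0$. Fix $r\in[0,1]$ and $\varepsilon>0$. For $x,y\in\mathbb R^V$ put
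$$
\langle x,y\rangle=\sum_i d_i^r x_iy_i,\qquad \|x\|^2=\langle x,x\rangle,\qquad |x|=\sum_i|x_i|,\qquad (\Delta x)_i=d_i^{-r}\sum_j\omega_{ij}(x_i-x_j).
$$
Note that $\langle\Delta x,x\rangle=\frac12\sum_{i,j}\omega_{ij}(x_i-x_j)^2\ge0$.

Write $K=[0,1]^V$, $a^\pm=\max\{\pm a,0\}$ and $\Pi a=\min\{1,a^+\}$. On vectors, these operations, as well as products and inequalities, are understood vertex by vertex. Scalars are identified with constant vectors.

For $x\in K$, let $\mathcal B(x)$ be the set of $\beta\in\mathbb R^V$ with $\beta_i\ge0$ where $x_i=0$, $\beta_i=0$ where $0<x_i<1$, and $\beta_i\le0$ where $x_i=1$. For $x\notin K$ let $\mathcal B(x)=\emptyset$. Equivalently,
$$
\beta\in\mathcal B(x)\iff x\in K\ \text{ and }\ \beta\,(y-x)\ge0\ \text{ for all }y\in K. \tag{1}
$$

A solution of the **double-obstacle Allen–Cahn flow** is a pair $(u,\gamma)$, where $u:[0,\infty)\to K$ is continuous and is $H^1$ on bounded intervals, such that
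$$
\varepsilon\dot u+\varepsilon\Delta u+\tfrac12-u=\gamma,\qquad \gamma\in\mathcal B(u)\qquad\text{for a.e. }t. \tag{AC}
$$

The **semi-discrete scheme** with step $\tau$ and $\lambda=\tau/\varepsilon$, started at $u_0\in K$, is
$$
(1-\lambda)u_{n+1}-e^{-\tau\Delta}u_n+\tfrac\lambda2=\lambda\beta_{n+1},\qquad \beta_{n+1}\in\mathcal B(u_{n+1}). \tag{SD}
$$

The **MBO scheme** thresholds $e^{-\tau\Delta}u_n$ at $\frac12$. As in [1, 4], we use its variational form
$$
u_{n+1}\in\operatorname*{argmin}_{x\in K}\ \langle 1-2e^{-\tau\Delta}u_n,\,x\rangle, \tag{MBO}
$$
which allows any value in $[0,1]$ at a tie.

The link established in [1] has two halves: Theorem 4.2, called there the central result, and the convergence result, Theorem 5.4. (We use the numbering of the arXiv version.) We prove both.

**Theorem A** ([1, Theorem 4.2]). *Let $0\le\tau\le\varepsilon$, $u_n\in K$ and $w=e^{-\tau\Delta}u_n$. Then $u_{n+1}$ satisfies (SD) for some $\beta_{n+1}$ if and only if it minimises*
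$$
E(x)=\lambda\langle x,1-x\rangle+\|x-w\|^2
$$
*over $K$. If $\tau=\varepsilon$, this problem is equivalent to (MBO). If $\tau<\varepsilon$, its unique solution is*
$$
u_{n+1}=\Pi\!\left(\frac{w-\lambda/2}{1-\lambda}\right). \tag{2}
$$
*For $0<\tau<\varepsilon$ the corresponding multiplier is*
$$
(\beta_{n+1})_i=\begin{cases}\frac12-w_i/\lambda,& w_i<\lambda/2,\\[2pt] 0,&\lambda/2\le w_i<1-\lambda/2,\\[2pt] -\frac12+(1-w_i)/\lambda,& w_i\ge1-\lambda/2.\end{cases} \tag{3}
$$

For $0<\tau<\varepsilon$, define $u^\tau(t)=u_{\lceil t/\tau\rceil}$ for $t\ge0$ and $\beta^\tau(t)=\beta_{\lceil t/\tau\rceil}$ for $t>0$.

**Theorem B.** *For every $u_0\in K$, (AC) has a solution $(u,\gamma)$ with $u(0)=u_0$ and $u$ globally Lipschitz, such that as $\tau\downarrow0$:*

- *$u^\tau\to u$ uniformly on bounded intervals;*
- *$\beta^\tau(t)\to\gamma(t)$ for all but countably many $t>0$.*

*The solution of (AC) with $u(0)=u_0$ is unique, up to changing $\gamma$ on a null set.*

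Theorem 5.4 of [1] asserts that every sequence of steps decreasing to $0$ has a subsequence $\tau_n<\varepsilon$ such that $u^{\tau_n}(t)\to u(t)$ for every $t$ and, for some $N_k\to\infty$,
$$
\frac1{N_k}\sum_{n=1}^{N_k}\beta^{\tau_n}(t)\to\gamma(t)\qquad\text{for a.e. }t.
$$
Averages of a convergent sequence have the same limit. So Theorem B gives this with $N_k=k$, discarding only the steps that are at least $\varepsilon$.

## 2. Earlier proofs and what is new

**Earlier proofs.** In [1], the two implications of Theorem A are proved separately. One uses a vector inequality. The other solves the minimisation problem and checks (SD), once for $\lambda<1$ and once for $\lambda=1$.

Most of the work in [1] lies in the convergence theorem. Its proof derives a closed formula for the $n$th iterate and compares it asymptotically with an integral form of (AC). It then applies the Banach–Alaoglu and Banach–Saks theorems and extracts a further, almost everywhere convergent, subsequence of averages. Uniqueness comes from a comparison principle. The sequels [2, 3] adapt this framework to mass conservation and fidelity forcing.

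A shorter route to the convergence of $u^\tau$ is the general theory of evolution in a convex set, due to Henry, Brézis and Moreau [5, 6, 7]; see [8, 9] for recent treatments of projected Euler schemes. The standard argument obtains uniform convergence of the positions, from the Arzelà–Ascoli theorem or a Cauchy estimate. It then takes a weak limit of the velocities and uses convexity to recover the inclusion. A pointwise statement about the multipliers needs a further argument, such as Banach–Saks or an energy identity, and another subsequence. For related schemes with a convex constraint, Bastien and Schatzman [10] proved first-order convergence of the positions.

**What is new.** The one-line inequality (7) below gives convergence of the *velocities* at every time, along a subsequence. The positions then converge by integration, the multipliers converge by algebra, and (1) passes to the limit directly. One selection argument thus replaces all the convergence stages just listed, and it also proves existence. To my knowledge this proof is new, as is the pointwise convergence of the unaveraged multipliers of (SD).

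Two ingredients have classical precedents. Comparing a trajectory with its own time shift is standard for contraction semigroups [6]; here we do it at each vertex and keep the signs. Helly's principle is also commonly applied to velocities in second-order impact problems [11]. For Theorem A and for uniqueness we use the usual optimality condition and energy estimate, and claim no new idea.

No result from the references is used. Beyond elementary calculus, we need dominated convergence, the fundamental theorem of calculus for absolutely continuous functions, and Helly's principle, whose proof is included.

## 3. Proof of Theorem A

If $\tau=0$, then (SD), the minimisation and (2) all say that $u_{n+1}=u_n$. So let $0<\lambda\le1$. We have $E(x)=\sum_i d_i^r g_i(x_i)$, where
$$
g_i(s)=(1-\lambda)s^2+(\lambda-2w_i)s+w_i^2 .
$$
Since $g_i$ is convex, a point $s\in[0,1]$ minimises it on $[0,1]$ if and only if $g_i'(s)(y-s)\ge0$ for all $y\in[0,1]$. But $\frac12g_i'(s)=(1-\lambda)s-w_i+\frac\lambda2$ is the left side of (SD) at vertex $i$, with $s=(u_{n+1})_i$. By (1), this proves the equivalence.

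If $\lambda=1$, then $E(x)=\langle1-2w,x\rangle+\|w\|^2$, which gives (MBO). If $\lambda<1$, then $g_i$ is a strictly convex parabola with minimum at $(w_i-\lambda/2)/(1-\lambda)$, which gives (2). Substituting (2) into (SD) gives (3). ∎

## 4. Proof of Theorem B

**Helly's principle.** *A sequence of nonincreasing real functions on $(0,\infty)$, bounded at each point, has a subsequence that converges at every point.*

Indeed, choose a diagonal subsequence that converges at the rationals. Its upper limit is nonincreasing, so it is continuous outside a countable set. At each continuity point the subsequence converges, by squeezing between nearby rationals. A second diagonal selection handles the remaining points.

**The scheme as a clipped Euler step.** Let $0<\tau\le\varepsilon/2$ and define the affine maps
$$
F(x)=-\Delta x+\frac{x-\frac12}{\varepsilon},\qquad
F_\tau(x)=\frac1{1-\lambda}\left(\frac{e^{-\tau\Delta}x-x}{\tau}+\frac{x-\frac12}{\varepsilon}\right).
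$$
Their coefficients differ by $O(\tau)$. Hence there is a constant $L$, independent of $\tau$, such that $|F_\tau(x)|\le L$ and $|F_\tau(x)-F_\tau(y)|\le L|x-y|$ for $x,y\in K$.

The equation in (AC) reads $\gamma=\varepsilon(\dot u-F(u))$. With the discrete velocity $v_n=(u_n-u_{n-1})/\tau$, formulas (2) and (SD) read
$$
u_n=\Pi\big(u_{n-1}+\tau F_\tau(u_{n-1})\big), \tag{4}
$$
$$
\beta_n=(\varepsilon-\tau)\big(v_n-F_\tau(u_{n-1})\big). \tag{5}
$$

**Step 1: the velocities are almost monotone.** The scalar map $\Pi$ is nondecreasing and $1$-Lipschitz, so
$$
(\Pi a-\Pi b)^\pm\le(a-b)^\pm. \tag{6}
$$
Comparing (4) with $u_{n-1}=\Pi u_{n-1}$ gives $|v_n|\le L$. Applying (6) to two consecutive steps (4) then gives, for both signs and all $n\ge1$,
$$
\boxed{\,v_{n+1}^\pm\le\big(v_n+F_\tau(u_n)-F_\tau(u_{n-1})\big)^\pm\le v_n^\pm+L^2\tau.\,} \tag{7}
$$

**Step 2: pass to the limit pointwise.** For $t>0$ write $m=\lceil t/\tau\rceil$ and $v^\tau(t)=v_m$. By (7), each coordinate of the two functions $t\mapsto v_m^\pm-L^2m\tau$ is nonincreasing. At each $t$ it is also bounded independently of $\tau$.

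Apply Helly's principle to these finitely many coordinates. Every sequence $\tau\to0$ then has a subsequence along which $v^\tau(t)\to v(t)$ for every $t>0$. The limit $v$ is measurable, $|v|\le L$, and
$$
t\mapsto v(t)^\pm-L^2t\quad\text{is nonincreasing.} \tag{8}
$$

Put $u(t)=u_0+\int_0^tv$, an $L$-Lipschitz function. Since $u^\tau(t)=u_0+\int_0^{m\tau}v^\tau$, dominated convergence gives, for every $T$,
$$
\sup_{t\le T}|u^\tau(t)-u(t)|\le L\tau+\int_0^T|v^\tau-v|\longrightarrow0 .
$$
Also $u_{m-1}=u^\tau(t)-\tau v^\tau(t)\to u(t)$. So by (5), for every $t>0$,
$$
\beta^\tau(t)\longrightarrow\gamma(t):=\varepsilon\big(v(t)-F(u(t))\big).
$$
Condition (1) is preserved under limits, so $\gamma(t)\in\mathcal B(u(t))$ for every $t>0$. As $\dot u=v$ a.e., the pair $(u,\gamma)$ solves (AC).

**Step 3: uniqueness.** Let $(u,\gamma)$ and $(\tilde u,\tilde\gamma)$ be any two solutions, and put $z=u-\tilde u$. By (1), $(\gamma-\tilde\gamma)z\le0$ a.e. Hence
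$$
\frac\varepsilon2\frac{d}{dt}\|z\|^2=\|z\|^2-\varepsilon\langle\Delta z,z\rangle+\langle\gamma-\tilde\gamma,z\rangle\le\|z\|^2\qquad\text{a.e.}
$$
So $e^{-2t/\varepsilon}\|z(t)\|^2$ is nonincreasing. If $z(0)=0$, then $u=\tilde u$, and (AC) gives $\gamma=\tilde\gamma$ a.e.

*Theorem 5.4 of [1] is now proved in full. The last step gives the strengthening.*

**Step 4: no subsequence is needed.** Fix one limit $v$ from Step 2, with its $u$ and $\gamma$. By (8), the set $D$ of discontinuities of $v$ is countable.

Any other such limit $\tilde v$ equals $v$ a.e., by Step 3. Two monotone functions that agree on a dense subset of $(0,\infty)$ agree wherever one of them is continuous. So (8) gives $\tilde v=v$ on $(0,\infty)\setminus D$.

Thus every sequence $\tau\to0$ has a subsequence along which $u^\tau\to u$ uniformly on bounded intervals and $\beta^\tau\to\gamma$ pointwise on $(0,\infty)\setminus D$. Since $u$, $\gamma$ and $D$ are fixed, the whole family converges. ∎

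The same steps prove the existence, uniqueness, stability and Lipschitz theorems of [1] (Theorems 3.6–3.8 and 3.10). In particular, Step 3 gives $\|u(t)-\tilde u(t)\|\le e^{t/\varepsilon}\|u(0)-\tilde u(0)\|$.

## 5. Complements

Nothing in this section is needed for Theorems A and B.

### A rate for positions and multipliers

**Proposition C.** *For each $T>0$ there is a constant $C$, independent of $u_0$ and of $\tau\in(0,\varepsilon/2]$, such that*
$$
\sup_{t\le T}|u^\tau(t)-u(t)|+\int_0^T|\beta^\tau-\gamma|\,dt\le C\tau .
$$

*Proof.* Take $v$ and $\gamma$ from Step 2, so that $\gamma(t)\in\mathcal B(u(t))$ for every $t>0$. By (8) and $|v|\le L$, the variation of $v$ on $(0,T+\varepsilon]$ is $O(1)$. The same holds for $\gamma$, since $F\circ u$ is Lipschitz.

Put $t_n=n\tau$, $N=\lceil T/\tau\rceil$ and $\mu=\tau/(\varepsilon-\tau)$. The first line below is (5), and the second defines $\rho_n$:
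$$
\begin{aligned}
u_n-\mu\beta_n&=u_{n-1}+\tau F_\tau(u_{n-1}),\\
u(t_n)-\mu\gamma(t_n)&=u(t_{n-1})+\tau F_\tau(u(t_{n-1}))+\rho_n .
\end{aligned}
$$
We have $\mu\varepsilon=\tau+O(\tau^2)$ and $F_\tau(u(t_{n-1}))=F(u(t_n))+O(\tau)$. Therefore
$$
\rho_n=\int_{t_{n-1}}^{t_n}\big(v(s)-v(t_n)\big)\,ds+O(\tau^2),
$$
and the variation bound gives $\sum_{n=1}^N|\rho_n|=O(\tau)$.

Let $a_n=|u_n-u(t_n)|$ and $b_n=|\beta_n-\gamma(t_n)|$. By (1), $(u_n-u(t_n))(\beta_n-\gamma(t_n))\le0$ at each vertex. So when we subtract the two lines there is no cancellation on the left, and
$$
a_n+\mu b_n\le(1+L\tau)a_{n-1}+|\rho_n|,\qquad a_0=0.
$$
Multiplying by $(1+L\tau)^{-n}$ and summing gives, for $k\le N$,
$$
a_k+\mu\sum_{n=1}^kb_n\le e^{LN\tau}\sum_{n=1}^N|\rho_n|=O(\tau).
$$
As $\mu\ge\tau/\varepsilon$, we get $\tau\sum_{n=1}^N b_n=O(\tau)$. Finally, replacing $t$ by $\lceil t/\tau\rceil\tau$ changes $u$ by at most $L\tau$. By the variation bound, it changes $\gamma$ by $O(\tau)$ in $L^1(0,T)$. ∎

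The absence of cancellation is a discrete form of the classical $W^{1,1}$ estimate for the scalar play and stop operators [12].

### Sharpness

Take $\varepsilon=1$ and the constant datum $u_0=\frac12(1-e^{-1})$. Then
$$
u(t)=\tfrac12\big(1-e^{t-1}\big)^+,\qquad u_n=\tfrac12\big(1-e^{-1}(1-\tau)^{-n}\big)^+,\qquad \beta_{n+1}=\big(\tfrac12-u_n/\tau\big)^+ .
$$
For fixed $t\in(0,1)$ and $\tau=t/n$, we find $u(t)-u^\tau(t)=\frac14te^{t-1}\tau+O(\tau^2)$. So the order in Proposition C is optimal.

Now fix $\theta\in(0,1]$ and let $\tau=1/(k+\theta)$ with $k\to\infty$. Then $-k\log(1-\tau)=1+(\frac12-\theta)\tau+O(\tau^2)$, so
$$
\beta^\tau(1)=\beta_{k+1}\longrightarrow\tfrac12-\tfrac12\big(\theta-\tfrac12\big)^+ .
$$
This limit depends on $\theta$. Hence the exceptional set in Theorem B can be nonempty.

### Scope

Steps 1, 2 and 4 need only that $K$ is a box and that the maps $F_\tau$ are uniformly bounded, uniformly Lipschitz and uniformly convergent to $F$ on $K$. Step 3 works for any Lipschitz $F$, with a different exponent. So the proof also covers the fidelity-forced scheme of [3], in which $e^{-\tau\Delta}$ is replaced by the time-$\tau$ map of an affine differential equation. It does not cover the mass-conserving scheme of [2], whose constraint set is not a box.
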